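# Delay induced coherent chaotic attractors in networks made entirely of impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Senthilkumar *et al.* found numerically that coupling delay sustains coherent chaos in networks of forced pendula containing up to 50% periodic impurities, and partial chaos up to 70%. We prove that their model has no such ceiling. For every damping, dc torque, connected network and fixed pattern of disorder in the ac torques, there are couplings, delays and drives at which all the pendula have stable periodic oscillations in isolation, while the network has a phase-coherent chaotic attractor with an SRB measure. For damping greater than 2, no isolated pendulum can be chaotic at all. The mechanism is a collective inertia created by the delay. The result holds for strong coupling and a slow, strong drive.

## I. INTRODUCTION

Signals in physical and biological networks travel at finite speed, and the units that exchange them are rarely identical. Arrays of forced damped pendula, which also describe Josephson junctions, are a standard setting for both effects. Without delay, disorder can tame the chaos of such arrays [1–3].

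Senthilkumar, Suresh, Sheeba, Lakshmanan and Kurths [4] showed by simulation that delay opposes this taming. Their impurities are pendula whose ac torque makes them periodic in isolation. With delay, ring and global networks remained coherently chaotic with 50% symmetrically placed impurities. Some chaos survived up to 65–70%, and beyond that the network became periodic. We know of no later work that raises this density or proves the effect.

Recent theory for heterogeneous delayed networks treats phase-locked states [5]. Proofs of chaos in delay equations, such as the recent one for the Mackey–Glass equation [6], typically give chaotic invariant sets, which need not attract. Chaotic attractors can be obtained from the rank one theory of Wang and Young [7,8], which has been applied to forced ordinary and parabolic equations [9,10].

In this paper we prove that the model of Ref. [4] has coherent chaotic attractors at an impurity density of **100%**, for any network size, topology and arrangement of the disorder. No numerical computation is used.

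Three ingredients are borrowed besides Ref. [7]. Short delays lead to inertial manifolds and act as inertia [11]. A strongly driven pendulum is kicked when its velocity changes sign [12], which gives maps of Zaslavsky type [13]. Return maps near a homoclinic tangency rescale to the quadratic family [14]. Our contribution is a uniform reduction of the disordered delayed network to such a map, and the resulting theorem.

The paper is organized as follows. Section II recalls the undelayed model. Section III states and proves the theorem. Section IV treats the two topologies of Ref. [4], and Sec. V summarizes the results and their limits.

## II. NETWORK OF PENDULA IN THE ABSENCE OF COUPLING DELAY

With unit mass, length and gravity, the undelayed network is

$$\ddot x_i+\gamma\dot x_i+\sin x_i=f+(a+\delta_i)\sin\omega t+K\Big[\sum_jP_{ij}\dot x_j-\dot x_i\Big],\tag{1}$$

for $i=1,\dots,N$. Here $P$ is an irreducible stochastic matrix, and the vector $\delta$ is the disorder. The drive period is $T=2\pi/\omega$, and angles are taken modulo $2\pi$.

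For $\gamma>2$, the period map of an isolated pendulum has a globally attracting invariant circle, whatever the drive [15,16]. Its dynamics is then that of a circle homeomorphism and cannot be chaotic. When $\delta=0$, synchronous solutions of (1) obey the isolated equation. Thus for $\gamma>2$ no coupling strength and no drive produce synchronous chaos without delay.

## III. NETWORK WITH COUPLING DELAY

### A. Effect of time delay

The delayed network is

$$\ddot x_i+\gamma\dot x_i+\sin x_i=f+(a+\delta_i)\sin\omega t+K\Big[\sum_jP_{ij}\dot x_j(t-\tau)-\dot x_i\Big].\tag{2}$$

Put $\mu=K\tau$ and $M=1+\mu$. An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**Theorem.** *Fix $\gamma>0$ and $P$. There is an unbounded open set of values of $\mu$ such that the following holds for every $K\ge K_0(\mu)$, with $\tau=\mu/K$, and for every $f\in\mathbb R$ and $\delta\in\mathbb R^N$. There is an open set $\Omega$ of frequencies accumulating at $0$ and, for each $\omega\in\Omega$, a set of amplitudes $a$ of positive Lebesgue measure with these properties.*

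1. *Each of the $N$ pendula, when isolated, has an asymptotically stable $T$-periodic oscillation.*
2. *The period map of (2) has a compact attractor $\mathcal A$, whose basin is open in the space of initial histories. It lies on an $(N+1)$-dimensional invariant manifold that attracts all solutions, and it carries an ergodic SRB measure. The orbits from a set of positive Lebesgue measure on this manifold are distributed according to that measure and have a positive Lyapunov exponent.*
3. *With the periodic functions $D_i$ of Eq. (3), the solutions on $\mathcal A$ satisfy*
$$\sup_t|x_i-x_j-D_i+D_j|\to0\qquad(\omega\to0,\ \omega\in\Omega)$$
*uniformly, modulo $2\pi$. The averaged order parameter $R$ of Ref. [4] tends to $1$.*

The rest of this section is the proof. We use the maximum norm $|\cdot|$, and functions and products of vectors act componentwise. Let $\mathbf 1=(1,\dots,1)$, and let $\Pi v=\bar v\mathbf 1$ be the spectral projection of $P$ for the eigenvalue $1$.

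We fix $\nu>0$ and set

$$q(s)=\nu s^2/2,\qquad \kappa=\sqrt{2\pi/\nu},\qquad L=\kappa/\gamma .$$

We require $L\ge10$, and Sec. III G excludes a discrete set of $\nu$. In Lemmas 1, 2, 4 and 5, constants in $O(\cdot)$ depend only on $\gamma,P,\nu$, and those in $O_\mu(\cdot)$ also on $\mu$. The parameters are chosen in the order $\nu,\mu,K,\omega,a$.

### B. Delay as collective inertia

Let $Z(p)=(p+\gamma+K)I-KPe^{-p\tau}$ and $Z_0(p)=p+\gamma+K(1-e^{-p\tau})$, so that $Z\mathbf 1=Z_0\mathbf 1$. Without the term $\sin x_i$, Eq. (2) has the solution

$$\ell(t)=\Big[\frac f\gamma(t-t_0)-A\cos\omega(t-t_0)\Big]\mathbf 1+D(t),\qquad D(t)=-\frac1\omega\operatorname{Re}\big[Z(i\omega)^{-1}\delta\,e^{i\omega t}\big],\tag{3}$$

where $A=a/(\omega|Z_0(i\omega)|)$ and $\omega t_0=\arg Z_0(i\omega)$. The deviation $u=x-\ell$ obeys

$$\ddot u+(\gamma+K)\dot u-KP\dot u(t-\tau)=-F,\qquad F=\sin(\ell+u).\tag{4}$$

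Let $g$ be the impulse response with Laplace transform $Z^{-1}$, and let $\Gamma(t)=\int_0^tg$. Both vanish for $t<0$. The method of steps shows that $g$ has nonnegative entries. Moreover

$$\Gamma(\infty)=G:=[\gamma I+K(I-P)]^{-1},\qquad G\mathbf 1=\mathbf 1/\gamma,$$

so $|\Gamma|\le1/\gamma$.

**Lemma 1.** *For fixed $\mu$ there is $\alpha>0$ such that, for large $K$ and $t>0$,*

$$g(t)=be^{-\beta t}\Pi+g_f(t),\qquad |g_f|+K^{-1}|\dot g_f|=O_\mu(e^{-\alpha Kt}).$$

*As $K\to\infty$, $b\to1/M$ and $\beta\to\gamma/M$.*

*Proof.* In the time $Kt$, the characteristic equations are $p+1+\gamma/K=\varrho e^{-\mu p}$, where $\varrho$ runs over the eigenvalues of $P$. Put $\gamma/K=0$. If $\operatorname{Re}p\ge0$, then $|p+1|\ge1\ge|\varrho e^{-\mu p}|$. So the only root in this half plane is the simple root $p=0$, with $\varrho=1$.

Any right half plane contains finitely many roots. Hence the others satisfy $\operatorname{Re}p<-2\alpha$ for some $\alpha>0$, also for small $\gamma/K$. The simple root continues to the zero $-\beta$ of $Z_0$, at which $Z^{-1}$ has residue $\Pi/Z_0'(-\beta)$. The spectral decomposition of the fundamental solution [17] gives the bound on $g_f$, and the equation for $g$ gives the bound on $\dot g_f$. ∎

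The collective mode thus has mass $M=1+K\tau$, while its damping remains $\gamma$.

Let $E(t)=\int_t^\infty g_f$, so that $\Gamma=G-(b/\beta)e^{-\beta t}\Pi-E$ for $t\ge0$. Consider the system

$$u=\xi+z\mathbf 1+\int_0^\infty E(s)F(t-s)\,ds,\qquad \dot\xi=-GF,\qquad \dot z=-\beta z+\frac b\beta\bar F .\tag{5}$$

Its solutions solve (4), and $(\xi,z)$ are the spectral coordinates of their histories.

**Lemma 2.** *For $K\ge K_0(\mu)$, each value of $(\xi,z)$ at a time $t'$ determines a unique solution of (5) on $\mathbb R$. These solutions form an invariant manifold. Every solution of (4) converges exponentially to one of them, which depends continuously on its initial history. They are $C^3$ in $(\xi(t'),z(t'),A)$, with derivatives $O_\mu(e^{4\rho|t-t'|})$ uniformly in $\omega$, where $5\rho<\alpha K/2$.*

*Proof.* Integrate the equations for $\xi$ and $z$ from $t'$, and use the norm $\sup_te^{-\rho'|t-t'|}|u(t)|$. For $2\beta\le\rho'\le\alpha K/2$, the resulting map has Lipschitz constant $O(1/\rho')+O_\mu(K^{-2})$. It is therefore a contraction for all $\rho'\in[\rho,\alpha K/2]$, with $\rho$ independent of $K$.

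This is the gap condition of the Lyapunov–Perron theorem [18]. Contraction for all exponents in $[\rho,5\rho]$, together with bounded derivatives of the nonlinearity, gives the stated smoothness and bounds. The function $\ell$ enters only through the derivatives of $\sin(\ell+u)$ in $u$ and $A$, which are bounded by $1$. So the bounds do not depend on $\omega$.

For attraction, apply the same contraction to the difference between a given solution and an unknown solution of (5). Use the weight $e^{\rho t}$ and integrate the equations for $\xi,z$ from $+\infty$. ∎

The period map on this manifold is a diffeomorphism of $\mathbb T^N\times\mathbb R$. An isolated pendulum has the same description, with $b=1$, $\beta=\gamma$ and $g_f=0$.

### C. Mechanism: the kick at a velocity reversal

Under a slow, strong drive the pendula rotate rapidly, and gravity averages out except when the rotation reverses. We will see that a reversal is described by

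$$w=\eta-\Gamma*\sin(q+w),\qquad J(\eta)=\int_{-\infty}^{\infty}\sin(q+w)\,ds,\tag{6}$$

where $*$ denotes convolution. The incoming angles $\eta$ leave as $\eta-GJ(\eta)$.

Let $X$ be the Banach algebra of functions $v:\mathbb R\to\mathbb C^N$ with finite norm $\|v\|=\|v\|_\infty+\|v'\|_2$. For an oscillatory weight $m(s)$, put

$$\hat m=\int_{-\infty}^\infty m,\qquad \phi(s)=\int_{-\infty}^sm-\hat m\,1_{s>0},\qquad [m]=|\hat m|+\|\phi\|_2 .$$

Integration by parts gives

$$\int mv=\hat m\,v(0)-\int\phi v',\tag{7}$$

$$A_mv:=\Gamma*(mv)=\Gamma\,\hat m\,v(0)+g*(\phi v)-\Gamma*(\phi v'),\tag{8}$$

$$(A_mv)'=g\,\hat m\,v(0)+dg*(\phi v)-g*(\phi v').\tag{9}$$

The measure $dg$ includes the jump of $g$ at $0$. By Young's inequality, $A_m$ is bounded on $X$, with norm at most a constant times

$$[m]\,\big(\|\Gamma\|_\infty+\|g\|_2+\operatorname{Var}g\big).$$

Equation (6) now reads

$$w=\eta-\mathcal N(w),\qquad \mathcal N(w)=\frac1{2i}\big(A_{m_+}e^{iw}-A_{m_-}e^{-iw}\big),\tag{10}$$

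with $m_\pm=e^{\pm iq}$. For these weights $\hat m_\pm=\kappa e^{\pm i\pi/4}$ and $\phi_\pm=O(1/(1+|s|))$. The part of $m_\pm$ supported in $|s|>S$ has norm $[\,\cdot\,]=O(S^{-1/2})$.

**Lemma 3.** *For the network or an isolated pendulum, (10) has a unique real solution $w\in X$ for each real $\eta$. Near these data, $w$ and $J$ depend analytically on $\eta$, on the weights and on the kernel, in the norms above. If $\eta\in\mathbb R\mathbf 1$, then $w(s)\in\mathbb R\mathbf 1$ for all $s$.*

*Proof.* With the weights cut off to $|s|\le S$, the operators $A_{m_\pm}$ are compact by the Arzelà–Ascoli theorem. Their norm limits are therefore compact.

For real $w$ we have $|\sin(q+w)|\le1$ and $\|e^{\pm iw}\|\le1+\|w\|$. Splitting the weights at a large $S$ gives $\|\mathcal N(w)\|\le\text{const}+\frac12\|w\|$. Schauder's theorem then gives a solution.

A difference of two solutions, or an element of the kernel of $I+D\mathcal N$, satisfies

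$$d=-A_{m_+}(v_+d)-A_{m_-}(v_-d)$$

for some $v_\pm\in X$. This equation is causal, and on $(-\infty,-S]$ its right side is a contraction for large $S$. So $d$ vanishes there, and everywhere by Gronwall's inequality.

This proves uniqueness. By the Fredholm alternative, $I+D\mathcal N$ is invertible, so the implicit function theorem applies. The last claim follows from uniqueness, since $g$ preserves $\mathbb R\mathbf 1$. ∎

**Lemma 4.** *For large $\mu$ and $K\ge K_0(\mu)$, $J$ is analytic on $|\operatorname{Im}\eta|\le1$, and there*

$$J(\eta)=\kappa\sin(\eta+\pi/4)+O(M^{-1/4}).$$

*Proof.* Use the algebra norm $\|v\|_*=\|v\|_\infty+M^{1/4}\|v'\|_2$. For large $K$, Lemma 1 gives $\|g\|_2=O(M^{-1/2})$, and the slow part of $g$ has variation $O(1/M)$.

The measure $dg_f$ has total mass zero, and $\int\sqrt s\,|dg_f|(s)=O_\mu(K^{-1/2})$. The function $\phi=\phi_\pm$ is Lipschitz apart from one jump and is $O(1/|s|)$ at infinity. Hence translation by $s$ changes $\phi v$ by $O(\sqrt s)\|v\|_*$ in $L^2$. It follows that

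$$\|dg*(\phi v)\|_2\le\big[O(1/M)+O_\mu(K^{-1/2})\big]\|v\|_* .$$

By (8) and (9), the operator $v\mapsto g*(\phi v)-\Gamma*(\phi v')$ has norm $O(M^{-1/4})$ for $\|\cdot\|_*$ once $K$ is large. Therefore

$$\mathcal N(w)=\Gamma\,\kappa\sin(w(0)+\pi/4)+\mathcal B(w),$$

where $\mathcal B$ and $D\mathcal B$ are $O(M^{-1/4})$ on bounded sets.

Since $\Gamma(0)=0$, Eq. (10) is equivalent to $w=W(r)$ and $r=\mathcal B(W(r))$, where

$$W(r)=\eta-r-\Gamma\,\kappa\sin(\eta-r(0)+\pi/4).$$

By periodicity we may assume $|\operatorname{Re}\eta|\le\pi$. Then $W$ and $DW$ are $O(1)$ on the unit ball, so the equation for $r$ is a contraction there. Its solution is analytic in $\eta$ and is $O(M^{-1/4})$. Thus $w(0)-\eta$ and $\|w'\|_2$ are $O(M^{-1/4})$, and (7) gives the claim. ∎

By Cauchy's estimates, the same error bound holds for each derivative of $J$ at real $\eta$. The inertia keeps the network nearly still during the kick, and the later displacement $L\sin(\eta+\pi/4)$ is large enough to fold the circle.

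### D. Effect of increased disorder

From now on $\omega\to0$ with all else fixed, along values for which

$$\frac{G\delta}{\omega}\to0,\qquad\frac{\pi f}{\gamma\omega}\to0,\qquad\frac{\delta}{\gamma\omega}\to0\pmod{2\pi}.\tag{11}$$

Dirichlet's simultaneous approximation theorem provides such a sequence for every $\delta$ and $f$. The set $\Omega$ will be a union of sufficiently short intervals around its late terms.

We parametrize the amplitude by $c$, where

$$A=A_\omega+c,\qquad A_\omega\omega^2\to\nu,\qquad A_\omega\equiv-\frac{f^2}{2\gamma^2\nu}\pmod{2\pi}.$$

**Proposition.** *Use the coordinates $\eta=\xi-c\mathbf 1$ and $z$ at the time $t_0-T/4$. The period map converges to $(H_c\circ H_c(\eta),0)$, where*

$$H_c(\eta)=-\eta+GJ(\eta)-2c\mathbf 1 .\tag{12}$$

*The convergence is in $C^3$ with respect to $(\eta,z,c)$ on compact sets. The same holds for an isolated pendulum, with its own $G$ and $J$.*

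The limit does not contain $\delta$.

*Proof.* Consider the half period centered at $t_k=t_0+k\pi/\omega$, for $k=0,1$. Put $\sigma=(-1)^k$ and $s=t-t_k+\sigma f/(\gamma\nu)$, and call the interval $[s_0,s_1]$.

For bounded $s$, we have $\sigma Z(i\omega)^{-1}e^{i\omega t}=G+i\omega Q+O(\omega^2)$ with a real matrix $Q$. Hence $D=-\sigma G\delta/\omega+O(\omega)$. Expanding the cosine in (3) and using (11) gives

$$\ell\to\sigma\,(q(s)-c)\,\mathbf 1\pmod{2\pi},$$

locally uniformly in $s$.

On the whole interval, $|\dot\ell_i|\ge\nu|s|/2-O(1)$, and $\dot\ell_i$ has at most three monotone pieces. By van der Corput's lemma, the integral of $e^{\pm i\ell_i}$ over any subinterval lying in $|s|\ge S$ is $O(1/(1+S))$, uniformly in $\omega$. This bound survives multiplication by a function of uniformly bounded size and variation.

If that function converges locally uniformly to a constant, the corresponding $\hat m$ and $\phi(s)$ converge pointwise. Since $1/(1+|s|)\in L^2$, dominated convergence then gives convergence of the weights in the norm $[\,\cdot\,]$.

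Now take the solution of (5) with data $(\xi,z)$ at $s_0$. Write it as $u=y+w$, with

$$y(s)=ze^{-\beta(s-s_0)}\mathbf 1+\int_{-\infty}^{s_0}E(s-r)F(r)\,dr .\tag{13}$$

Then $w$ solves (10) with $\xi$ in place of $\eta$, and with the weights

$$m_\pm=1_{[s_0,s_1]}\,e^{\pm i(\ell+y)} .$$

By Lemmas 1 and 2, $y$, $\dot y$ and their derivatives of order at most three in $(\xi,z,c)$ are $O(e^{-\beta(s-s_0)})$, uniformly in $\omega$. They have bounded variation and tend to zero locally, because $s_0\to-\infty$. Also $\partial_c\ell=-\sigma\cos\omega(t-t_k)\,\mathbf 1$ has bounded variation and tends locally to $-\sigma\mathbf 1$. So $m_\pm$ converges to $e^{\pm i\sigma(q-c)}$ in $[\,\cdot\,]$, together with these derivatives.

The limiting equation is (6) for the function $\sigma w-c\mathbf 1$, with $\eta=\sigma\xi-c\mathbf 1$. Lemma 3 and the identity $\dot\xi=-GF$ give, in $C^3$,

$$\sigma\xi(s_1)-c\mathbf 1\to\eta-GJ(\eta).$$

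The next half period uses the variable $-\sigma\xi(s_1)-c\mathbf 1$, whose limit is $H_c(\eta)$.

Apart from the term $ze^{-\beta T/2}$, the value $z(s_1)$ is an integral of type (7) with the weights $m_\pm e^{-\beta(s_1-s)}$. These tend to zero by the same argument, so $z(s_1)\to0$ in $C^3$. Finally, $\ell$ advances by $(fT/\gamma)\mathbf 1$ in one period, and this tends to zero modulo $2\pi$. ∎

### E. The chaotic attractor

Write $\eta=(Y-\pi/4)\mathbf 1+\psi$ with $\Pi\psi=0$. By Lemma 3, $H_c$ preserves the diagonal $\psi=0$. By Lemma 4 it acts there as

$$h_c(Y)=\frac\pi2-2c-Y+L\sin Y+O(M^{-1/4}),\tag{14}$$

where the error does not depend on $c$.

On $\ker\Pi$ we have $G=K^{-1}(I-P)^{-1}+O(K^{-2})$. The eigenvalues of $(I-P)^{-1}$ there have real part at least $1/2$. So we can choose an inner product with $\langle(I-P)^{-1}\psi,\psi\rangle\ge\frac14\langle\psi,\psi\rangle$.

The transverse block of $DH_c$ on the diagonal is

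$$-I+K^{-1}(I-P)^{-1}\big[\kappa\cos Y+O(M^{-1/4})\big]+O(K^{-2}).$$

For large $\mu$ and $K$, its norm is therefore at most some $\theta=\theta(K)<1$ wherever $\cos Y\ge1/(2L)$.

This contraction is weak, of order $1/K$. To accumulate it we use long returns.

**Lemma 5.** *For large odd $n$ there are a reparametrization $c=c_n(\lambda)$ and rescaled coordinates $(\zeta,\hat\psi)$ on a small box in which $H_c^{n+1}$ is arbitrarily $C^3$-close to*

$$(\zeta,\hat\psi)\mapsto(\lambda-\zeta^2,0),\qquad |\zeta|\le2,\quad|\hat\psi|\le1,\quad 1\le\lambda\le2 .$$

*The derivatives include those in $\lambda$. As $n\to\infty$, $c_n$ tends to a value $c_*$. As $\mu\to\infty$, $c_*$ tends to a value $c_*^0$ that depends only on $L$.*

*Proof.* Put $e=\pi/2-2c$ and $B=[-\pi/3,\pi/3]$, and first omit the error in (14). On $B$, the function $L\sin Y-2Y$ has slope at least $3$, and its values cover $[-6.5,6.5]$. So for $|e|\le6$ the map $h_c$ has a fixed point $Y_*$ inside $B$. Its multiplier $\chi$ exceeds $3$, and $Y_*$ decreases with $e$.

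The map has a nondegenerate critical point $Y_c=\arccos(1/L)$. The difference $h_c(Y_c)-Y_*$ increases with $e$ at a rate greater than $1$. It therefore crosses $2\pi\mathbb Z$ transversally at some $c=c_*^0$ with $|e|<6$.

Also, $h_c$ expands $B$ onto an interval that contains $B$ and is longer than $2\pi$. All these facts persist when the error is restored, with the crossing at a nearby value $c_*$.

Let $\Psi$ be the Koenigs linearization at $Y_*$, so that $\Psi(0)=Y_*$ and $\Psi(\chi v)=h_c(\Psi(v))$. It is analytic in $(v,c)$ and maps an interval diffeomorphically onto $h_c(B)$. Choose an interior point $v_0(c)$ with $\Psi(v_0)\equiv Y_c$. Near $v_0$, one step of $h_c$ reads, modulo $2\pi$,

$$v\mapsto V(v)=k(c)+d(c)(v-v_0)^2+O(|v-v_0|^3),$$

with $d\neq0$, $k(c_*)=0$ and $k'(c_*)\ne0$. The next $n$ steps take place in $B$ and give $\chi^nV(v)$.

Set

$$v=v_0-\frac{\zeta}{d\chi^n},\qquad \lambda=-d\chi^n(\chi^nk-v_0).$$

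The return map becomes $\zeta\mapsto\lambda-\zeta^2+O(\chi^{-n})$. The second relation is $k(c)=v_0\chi^{-n}-\lambda\chi^{-2n}/d$. It defines $c_n(\lambda)\to c_*$, with $c_n'\ne0$ and derivatives $O(\chi^{-2n})$. Hence the error tends to zero in $C^3$.

The orbit visits only $B$ and a small neighborhood of $Y_c$, where $\cos Y\ge1/(2L)$. Its points $\Psi(\chi^jV)$ have uniformly bounded derivatives in $(\zeta,\lambda)$. The product $\mathcal D_n$ of the transverse blocks therefore has $C^3$ norm $O(n^3\theta^{n-3})$, which tends to zero.

Finally, fix a large $n$ and put $\psi=\varepsilon\hat\psi$. Since the diagonal is invariant, the rescaled map converges in $C^3$ as $\varepsilon\to0$ to the one-dimensional return map paired with $\mathcal D_n\hat\psi$. ∎

We use the following result.

**Theorem of Wang and Young** ([7]; see also Theorem 1 of [8]). *Let $\mathcal M$ be the product of an interval $\mathcal I$ and a closed ball. Let $\Phi_\lambda:\mathcal M\to\operatorname{int}\mathcal I$ be a $C^3$ family, and put $\varphi_\lambda=\Phi_\lambda(\cdot,0)$. Assume that:*

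- *(C1) $\varphi_{\lambda_*}$ is a Misiurewicz map;*
- *(C2) at each critical point $\zeta_c$, the transversality sum $\sum_{j\ge0}\partial_\lambda\varphi(\varphi^j\zeta_c)/(\varphi^j)'(\varphi\zeta_c)$ is nonzero at $\lambda_*$;*
- *(C3) at each critical point, some derivative of $\Phi_{\lambda_*}$ in the ball variables is nonzero.*

*Then every family of $C^3$ embeddings of $\mathcal M$ into itself that is sufficiently $C^3$-close to $(\Phi_\lambda,0)$ has an SRB measure for a set of $\lambda$ of positive measure.*

Take $\mathcal I=[-1.8,1.8]$ and $\varphi_\lambda=\lambda-\zeta^2$. Let $\lambda_*=1.543\ldots$ be the real root of $\lambda^3-2\lambda^2+2\lambda-2$. The critical orbit is

$$0\mapsto1.543\ldots\mapsto-0.839\ldots\mapsto0.839\ldots,$$

and the last point is fixed and repelling. The Schwarzian derivative is negative, so (C1) holds. Along the orbit of the critical value, the first slope exceeds $3$ in modulus and the others exceed $8/5$. The sum in (C2) thus differs from $1$ by at most $8/9$.

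Fix $n$ and $\varepsilon$ as in Lemma 5. By the Proposition, for small $\omega\in\Omega$ the $(n+1)/2$-th iterate of the true period map is arbitrarily $C^3$-close to $(\lambda-\zeta^2,0,0)$ in the coordinates $(\zeta,\hat\psi,z)$. By Lemma 2 it is an embedding, and it maps the box over $\mathcal I$ into its interior.

To obtain (C3), adjoin a variable $\tilde z$ with $|\tilde z|\le1$. Add $\tilde z/20$ to the image of $\zeta$, and multiply $\tilde z$ by a small positive constant. The extended map is an embedding close to $(\Phi_\lambda,0)$ with $\Phi_\lambda=\lambda-\zeta^2+\tilde z/20$, so the theorem applies. Its attractor and unstable manifolds lie in $\tilde z=0$. Its SRB measure is therefore an SRB measure of the original return map.

The return map contracts two-dimensional areas, so all exponents but the largest are negative. An ergodic component is then an SRB measure that describes the orbits of a set of positive Lebesgue measure [8,19].

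Let $\mathcal A$ be the union of the images, under the period map, of the maximal invariant set in the box. Its basin is open by Lemma 2. Since $a$ is a smooth monotone function of $\lambda$, part 2 follows.

### F. Phase coherence

The limiting return map at least halves $|\hat\psi|$ and sends $z$ to $0$. So on $\mathcal A$, both $\psi$ and $z$ are $o(1)$ at the returns, and hence at the start of every half period. By Lemma 3 and the proof of the Proposition, $w$ then stays within $o(1)$ of the diagonal throughout that half period.

Solutions on $\mathcal A$ have bounded $z$ for all times. They therefore satisfy $\dot u=-g*F$ and $|\dot u|\le1/\gamma$. Near $s_0$ the speeds $|\dot\ell_i|$ are of order $1/\omega$, and $E$ decays exponentially. One integration by parts in (13) gives $\sup|y|=o(1)$.

Thus $u_i-u_j=o(1)$ uniformly in time, which is the estimate in part 3. All pendula have the same mean frequency and share the same chaotic component.

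Reference [4] defines $R$ as the time average of $|N^{-1}\sum_je^{i\theta_j}|$, with $\theta_j=\arctan(\dot x_j/x_j)$ and $x_j$ reduced to $[0,2\pi)$. Here

$$\dot x_j=A\omega\sin\omega(t-t_0)+O(1),\qquad A\omega\to\infty .$$

Outside a vanishing fraction of the time, all the $\theta_j$ approach the same value $\pm\pi/2$. Hence $R\to1$. This limit is largely imposed by the drive, and the estimate on $u_i-u_j$ is the stronger statement.

### G. The pendula in isolation

Let $J_0$ be the kick (6) of an isolated pendulum. Rescaling time by $\sqrt\nu$ makes the weights independent of $\nu$ and turns the kernel into $\nu^{-1}e^{-\gamma s/\sqrt\nu}$. By Lemma 3, $J_0$ is analytic in $\nu>0$.

As $\nu\to\infty$, the quantities $\|\Gamma\|_\infty$, $\|g\|_2$ and $\operatorname{Var}g$ of this kernel tend to zero. So $\sqrt\nu J_0\to\sqrt{2\pi}\sin(\eta+\pi/4)$. Consequently $J_0$ is a nonconstant periodic function of $\eta$ for all $\nu$ outside a discrete set. We take $\nu$ outside this set.

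There is then a point $\eta^\sharp$ with $0<J_0'(\eta^\sharp)<\gamma$. Choose $c^\sharp$ so that $\eta^\sharp$ is a fixed point of

$$\eta\mapsto-\eta+J_0(\eta)/\gamma-2c^\sharp .$$

Its multiplier lies in $(-1,0)$. By the Proposition, an isolated pendulum has a stable periodic oscillation whenever its own value of $c$ is near $c^\sharp$ modulo $2\pi$ and $\omega\in\Omega$ is small.

We now compare that value with the network's. Since $|Z_0(i\omega)|^2=\gamma^2+\omega^2(M^2+\gamma K\tau^2)+O(\omega^4)$, pendulum $i$ in isolation has the amplitude

$$\frac{a+\delta_i}{\omega\sqrt{\gamma^2+\omega^2}}=A+\frac{\delta_i}{\gamma\omega}+\Delta+o(1),\qquad \Delta=\frac{\nu}{2\gamma^2}\Big(M^2-1+\frac{\gamma\mu^2}{K}\Big).$$

By (11), its value of $c$ is $c+\Delta+o(1)$ modulo $2\pi$, for every $i$. The shift $\Delta$ is caused by the delay.

Restrict $\mu$ to the unbounded open set on which $c_*^0+\nu(M^2-1)/(2\gamma^2)$ is sufficiently close to $c^\sharp$ modulo $2\pi$. For large $\mu$, $K$ and $n$, the number $c_n(\lambda)+\Delta$ is then close to $c^\sharp$. This proves part 1 and completes the proof of the Theorem. ∎

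## IV. RING AND GLOBAL DELAYED COUPLING

The ring of Ref. [4], with coupling strength $C$, is Eq. (2) with $P_{i,i\pm1}=1/2$ and $K=2C$. The global network is Eq. (2) with $P_{ij}=1/N$ and $K=C$. The Theorem applies to both for every $N$, including at the values $\gamma=f=0.5$ used there.

The vector $\delta$ may take two values in any proportion and arrangement, or be any realization of random disorder. No symmetric placement is needed, and the same $K$ and $\tau$ serve for all $\delta$.

The third condition in (11) and the choices of Sec. III G are used only for part 1. Parts 2 and 3 hold without them, whichever pendula are chaotic or periodic in isolation.

For identical impurities, $\delta=0$, the attractor is exactly synchronous. Its return time can then be chosen independently of $K$, $\mu$ and $N$. Indeed, synchronous solutions form an invariant two-dimensional submanifold. Choose $n$ for the explicit family in (14), and apply the argument of Sec. III E on this submanifold. The transverse bound $\theta<1$ makes the resulting attractor asymptotically stable in the whole network.

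For $\gamma>2$, Sec. II shows that this synchronous chaos is impossible at $\tau=0$. In that case the delay is its necessary cause.

## V. SUMMARY AND CONCLUSION

We have proved that delay-coupled pendula can have a coherent chaotic attractor when every pendulum is an impurity. This raises the densities of 50% and 70% observed in Ref. [4] to 100%, and it covers arbitrary connected networks and disorder patterns. The delay gives the collective mode the inertia $1+K\tau$, and the kicks at the velocity reversals then fold the collective phase.

The result has the following limits.

- **Parameter regime.** It requires large $K$, small $\tau$, small $\omega$ and $a\approx\gamma\nu/\omega$, with thresholds that we have not computed. It does not cover the frequency and couplings simulated in Ref. [4], and so does not contradict the periodic behavior found there above 70%.
- **Disorder.** The disorder has arbitrary fixed size but is small compared with $a$. The admissible frequencies depend on it.
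- **Size of the attractor.** The attractor lies in a narrow window of long period, and other attractors may coexist with it.
- **Underdamped pendula.** For $\gamma\le2$ we show that each isolated pendulum has a stable periodic oscillation, without excluding other attractors.
- **Necessity of the delay.** This is proved only for the synchronous motion of identical pendula with $\gamma>2$.
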